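\documentclass[12pt,aps,prb,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Trapping of Light by a Point Charge in Born-Infeld Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Born-Infeld electrodynamics the field of a point charge acts on weak light as a refracting medium. Scattering by this medium is treated here with the exact background field and without the geometrical optics approximation. There are no true bound states, but the interior of the photon sphere holds infinitely many resonances. Their frequencies and lifetimes are found at large angular momentum, and their number below frequency $\Omega$ is shown to be $(\pi^2/8-1)\Omega^4+O(\Omega^3)$. The slowest rate at which light can leave the charge is also determined, including its constant. It is $\ln\ln t/(3\ln t)$, which is slower than logarithmic.
\end{abstract}

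\maketitle

\section{Introduction}

Born and Infeld (BI) modified the Maxwell equations so that the electric field of a point charge would stay below a value $\beta$ and have finite energy\cite{born}. Their theory was later found to be free of birefringence\cite{boil} and to describe slowly varying fields in open string theory\cite{frad}. Because it is non-linear, the field of a charge deflects light, and one may ask whether it can also hold light.

Tennant\cite{tennant} studied this question with rays in a Coulomb field. He expressed the trajectories in elliptic functions and proposed an unstable circular orbit as an electromagnetic bound state. Kim\cite{kim} computed the weak deflection in the exact BI field. Recently Cremonini and Moezzi\cite{crem} obtained deflections and time delays with the full non-linear background. All of these works use geometrical optics.

The wave problem goes back to Schr\"odinger\cite{schr}, who derived the radial equations and expanded their solutions at low frequency. Chernitskii\cite{chern} selected the solutions of finite energy, integrated them numerically for multipoles $l\le10$, and reported some resonance frequencies. To my knowledge, neither the resonance spectrum at large $l$ nor the rate at which light escapes has been determined.

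In this article I will derive both. Lengths and times are measured in units of $r_0=\sqrt{|Q|/4\pi\beta}$, and $\nu=l+\frac12$. There are three results.
\begin{enumerate}
\item For each $\mu=3,5,7,\dots$ there is a family of resonances with $\omega^2\simeq\mu\nu$. The lifetimes are given, with their prefactor, in Eq.~(\ref{life}). For $\mu=3$ they grow as $\ln\tau\simeq\frac23\omega^2\ln\omega$.
\item The number of resonances below frequency $\Omega$ is $(\pi^2/8-1)\Omega^4+O(\Omega^3)$, Eq.~(\ref{weyl}).
\item The largest energy that can remain near the charge at time $t$, normalized by the energy of the disturbance and of its time derivative, is asymptotic to $\ln\ln t/(3\ln t)$, Eq.~(\ref{decay}).
\end{enumerate}
None of this can happen for scalar waves in a smooth medium of finite extent. There lifetimes are at most $e^{C\omega}$, the same normalized energy is at most $C/(\ln t)^2$ by a theorem of Burq\cite{burq}, and the number of resonances is $O(\Omega^3)$\cite{dz}.

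Related effects are known elsewhere. Widths of order $e^{-2l\ln l}$ and decay slower than logarithmic were found on microstate geometries by Eperon, Reall and Santos\cite{ers} and by Keir\cite{keir}. The effective geometry near our charge is of Grushin type, for which anomalous eigenvalue counts\cite{cdv} and tunnelling estimates\cite{ll} are known on compact spaces. I also borrow the comparison of resonances with a closed cavity\cite{cdks} and the use of nearly stationary waves to bound decay from below\cite{ralston}.

\section{Wave Propagation}

With fields in units of $\beta$, the BI energy density is
\begin{equation}
\mathcal H=\sqrt{1+\vec D^2+\vec B^2+(\vec D\times\vec B)^2}-1 .
\end{equation}
The fields $\vec E=\partial\mathcal H/\partial\vec D$ and $\vec H=\partial\mathcal H/\partial\vec B$ obey the Maxwell equations of a medium. For a point charge it is $\vec D=\hat r/r^2$ that has the Coulomb form, while $\vec E=\hat r/\sqrt{1+r^4}$. Expanding $\mathcal H$ to second order in a disturbance $\Phi=(\vec d,\vec b)$ gives
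\begin{equation}\label{energy}
\mathcal E[\Phi]=\frac12\int\Big(\frac{d_r^2}{W^3}+\frac{d_\perp^2}{W}+\frac{b_r^2}{W}+Wb_\perp^2\Big)d^3x,\qquad W=\sqrt{1+r^{-4}} .
\end{equation}
The linearized equations are $\partial_t\vec d=\nabla\times\vec h$ and $\partial_t\vec b=-\nabla\times\vec e$, where $\vec e=\delta\mathcal E/\delta\vec d$ and $\vec h=\delta\mathcal E/\delta\vec b$. Linearization is the only approximation made in this article.

The allowed disturbances are the limits, in the energy norm, of curls of smooth fields that vanish near the charge and near infinity. Divergence-free fields orthogonal to these have $\nabla\times\vec e=\nabla\times\vec h=0$. They are static and take no part in scattering.

Let $\vec X$ be a normalized, divergence-free, tangential spherical harmonic with $l\ge1$, and put $L=l(l+1)$. Electric waves, labelled $\lambda=0$, have $\vec d=\nabla\times(u\vec X/r)$ and $\vec h=u_t\vec X/r$. Magnetic waves, labelled $\lambda=1$, have $\vec b=\nabla\times(u\vec X/r)$ and $\vec e=-u_t\vec X/r$. In both cases
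\begin{equation}
\mathcal E=\frac12\int_0^\infty w\,(u_t^2+u'^2+LUu^2)\,dr,\qquad w=W^{2\lambda-1},\qquad U=\frac{r^2}{1+r^4}.
\end{equation}
Set $\psi=\sqrt w\,u$ and $T\psi=(\sqrt w\,u',\sqrt{LU}\,\psi)$, so that $2\mathcal E=\|T\psi\|^2+\|\psi_t\|^2$. The equation of motion is $\psi_{tt}+\mathsf H\psi=0$, with
\begin{align}
&\mathsf H=T^\dagger T=-\partial_r^2+V,\qquad V=\frac{\lambda(\lambda+1)}{r^2}+\nu^2U+q_\lambda,\label{pot}\\
&q_0=-\frac U4-\frac{5r^2}{(1+r^4)^2},\qquad q_1=-\frac U4+\frac{r^2(1-2r^4)}{(1+r^4)^2}.\notag
\end{align}
These are the equations of Refs.~\onlinecite{schr,chern} in normal form. Note that $q_\lambda$ is bounded and that $V=L/r^2+O(r^{-6})$ at infinity.

Write $z=\omega^2$. Near the charge the solutions of $\mathsf H\psi=z\psi$ behave as $r^{\lambda+1}$ or $r^{-\lambda}$, and the second kind has infinite energy when $\omega\ne0$. The regular solution is $\varphi(r,z)=r^{\lambda+1}(1+O(r^2))$. The outgoing solution is $f=e^{i\omega r}\tilde f$, where
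\begin{equation}\label{volt}
\tilde f(r)=1+\int_r^\infty\frac{e^{2i\omega(r'-r)}-1}{2i\omega}\,V(r')\tilde f(r')\,dr' .
\end{equation}
For $\mathrm{Re}\,r\ge2$ the potential is analytic and $O(\nu^2/|r|^2)$. The path in (\ref{volt}) can therefore be rotated through $\pi/4$, which continues $f$ analytically to $|\arg\omega|<\pi/4$. Define
\begin{equation}
F(\omega)=f\varphi'-f'\varphi,\qquad m(\omega)=f'(1)/f(1).
\end{equation}
For real $\omega>0$ the Wronskian relation $\mathrm{Im}(\bar ff')=\omega$ gives
\begin{equation}\label{real}
\varphi=\frac{\mathrm{Im}(\bar Ff)}{\omega},\qquad \mathrm{Im}\,m=\frac{\omega}{|f(1)|^2},\qquad S_l=(-1)^l\frac{\bar F}{F},
\end{equation}
where $S_l$ is the scattering matrix. Thus $F\ne0$ and $\varphi$ is not square integrable. Since $T^\dagger T$ is positive and has no kernel, there are no bound states and no growing modes. The spectrum is absolutely continuous, with $\delta$-normalized eigenfunctions $\sqrt{2/\pi}\,\omega\varphi/|F|$\cite{newton}. A resonance is a zero $\omega=\omega_R-i/2\tau$ of $F$, and $\tau$ is the lifetime of its energy.

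We will need some crude bounds. Throughout, $C$ and $c$ are positive constants independent of $\nu$ and $\omega$. Put $M=\nu+|\omega|$ and fix a radius $R\ge1$. For $r\le c/M$ we have $\varphi=r^{\lambda+1}(1+O(M^2r^2))$, and beyond that $|V-z|\le CM^2$. Gronwall's inequality then gives
\begin{equation}\label{crude1}
|\varphi|/r+|\varphi'|\le e^{CM}\quad(r\le R),\qquad |\varphi(1)|+|\varphi'(1)|\ge e^{-CM}.
\end{equation}
Iterating (\ref{volt}) for $r\ge2$ and applying Gronwall's inequality on $[1,2]$ gives
\begin{equation}\label{crude2}
|f(1)|+|f'(1)|\le e^{CM+C\nu^2/|\omega|}\qquad(|\arg\omega|\le\pi/6).
\end{equation}
Finally, (\ref{real}) and (\ref{crude1}) give
\begin{equation}\label{crude3}
|F|\ge\frac{\omega\,e^{-CM}}{|f(1)|+|f'(1)|}\qquad(\omega>0).
\end{equation}

\section{Background Potential Barrier}

Rays obey $\omega^2=p_r^2+\nu^2U$, which corresponds to the known effective metric $-dt^2+dr^2+U^{-1}d\sigma^2$, with $d\sigma^2$ the unit sphere\cite{kim,crem}. The maximum of $U$ at $r=1$ is the unstable circular orbit, with impact parameter $\nu/\omega=\sqrt2$. Inside it there is no $l(l+1)/r^2$ barrier. Instead $\nu^2U\simeq\nu^2r^2$, so the charge sits at the bottom of a harmonic well.

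For real $\omega<\nu/\sqrt2$ the well is enclosed by a barrier between turning points $r_-$ and $r_+=1/r_-$. Let $\kappa=\sqrt{\nu^2U-z}$ and $k^2=1-2z/\nu^2$. Fold the barrier by $r\to1/r$ and use $U=1/(v^2+2)$, where $v=r-1/r$. The substitution $v=(k\nu/\omega)\cos\theta$ then yields complete elliptic integrals,
\begin{equation}\label{action}
2\int_{r_-}^{r_+}\kappa\,dr=2\nu[\mathbf K(k)-\mathbf E(k)]
=\Big(\nu-\frac z{2\nu}\Big)\ln\frac{8\nu^2}{z}-2\nu+O\Big(\frac{z^2}{\nu^3}\ln\frac{\nu^2}{z}\Big),
\end{equation}
where the expansion is for $z\ll\nu^2$.

We now need the outgoing wave under the barrier, with a controlled error. \emph{Suppose that}
\begin{equation}\label{sector}
\nu\ \text{is large},\qquad 0<|\omega|\le\nu/10,\qquad|\arg\omega|\le\pi/12 .
\end{equation}
\emph{Then, for real $r\le2$ with $\nu r^2\ge1$ and $\nu^2U(r)\ge2|z|$,}
\begin{equation}\label{wkb}
f=\sqrt{\frac{-i\omega}{\kappa}}\exp\Big[i\omega r+\int_r^\infty(\kappa+i\omega)dr'\Big]\Big[1+O\Big(\frac1{\nu r^2}\Big)\Big],\qquad m=-\kappa(1)+O(1).
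\end{equation}
The path follows the real axis to $2$ and then the ray $2+pe^{i\pi/4}$, $p\ge0$.

To prove this I use Olver's theorem\cite{olver}. Let $Y_{ss}=(P+g)Y$ have analytic coefficients, with $P\neq0$ and $\mathrm{Re}\int P^{1/2}ds$ non-decreasing along a path. Then there is a solution $Y=P^{-1/4}e^{-\int P^{1/2}ds}(1+\eta)$ with $|\eta|,\ |P^{-1/2}\eta_s|\le e^{\mathcal V}-1$. Here
\begin{equation}
\mathcal V=\int\big|P^{-1/4}(P^{-1/4})_{ss}-gP^{-1/2}\big|\,|ds|
\end{equation}
is taken over the remainder of the path. In our case $s=\ln r$, $Y=\psi/\sqrt r$ and $P=r^2\kappa^2$. The function $g=\frac14+\lambda(\lambda+1)+r^2q_\lambda$ is bounded, and is $O(r^{-4})$ at infinity.

On the real segment $\mathrm{Re}\,\kappa>0$. On the ray we need $\mathrm{Re}(\kappa e^{i\pi/4})>0$, so consider $(\kappa e^{i\pi/4})^2=i\nu^2U-iz$. For $p\le2$ the first term has argument within $0.07$ of $[\pi/4,\pi/2]$, and the second is at most $0.17$ times as large, since $|U|\ge1/17$. For $p\ge2$ the first term has argument within $0.07$ of $[0,\pi/4]$, and the second has argument in $[-2\pi/3,-\pi/3]$. In either case the sum stays in $|\arg|\le2\pi/3$, and $|\kappa|^2\ge c(\nu^2|U|+|z|)$. The path is therefore admissible, and $\kappa\to-i\omega$ along it.

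On the real segment $|P|\ge c\nu^2r^4$ and $|P_s|+|P_{ss}|\le C|P|$, so this part contributes $O(1/\nu r^2)$ to $\mathcal V$. On the ray the integrand is at most
\begin{equation}
\frac{C}{\nu|r|^4}+\frac{C|z||r|^2}{(\nu^2+|z||r|^2)^{3/2}},
\end{equation}
which contributes $O(1/\nu)$. The solution so obtained decays along the ray, so it is proportional to $f$, and the limit $p\to\infty$ fixes the constant. This proves (\ref{wkb}).

Two consequences will be used. First, $\kappa=\nu/r+O(\nu|r|^{-5}+|\omega|)$ for $1\le|r|\le\nu/|\omega|$, and $\kappa+i\omega=O(\nu^2/|\omega r^2|)$ beyond. Throughout (\ref{sector}) we therefore have
\begin{equation}\label{size}
|f(1)|=(\nu/|\omega|)^l\,e^{O(\nu)},\qquad \mathrm{Re}\,m\le-c\nu,\qquad|m|\le C\nu .
\end{equation}
Second, for real $\omega$ the ray can be lowered onto the real axis, where $\kappa$ is imaginary past $r_+$. Hence
\begin{equation}\label{modf}
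|f(r)|^2=\frac\omega\kappa\exp\Big(2\int_r^{r_+}\kappa\,dr'\Big)\Big[1+O\Big(\frac1{\nu r^2}\Big)\Big].
\end{equation}

\section{Trapped Waves}

Close the well by imposing $\psi(1)=0$, and let $z_0<z_1<\dots$ be the eigenvalues of $\mathsf H$ on $(0,1)$. They are the zeros of $\varphi(1,z)$, and these zeros are simple. We compare them with the eigenvalues of the oscillator $-\partial_r^2+\lambda(\lambda+1)/r^2+\nu^2r^2$ on the half line, which are $\mu\nu$ with
\begin{equation}
\mu=4n+2\lambda+3,\qquad n=0,1,2,\dots
\end{equation}
Between the two polarizations, $\mu$ takes each odd value from $3$ on exactly once. For large $\nu$ and $\mu\le\nu/50$,
\begin{equation}\label{eig}
\mu\nu-64\mu^3/\nu-C\sqrt{\mu\nu}\le z_n\le\mu\nu+C .
\end{equation}

Both bounds follow from the min-max principle and the localization identity $\mathsf H=\sum_j(\chi_j\mathsf H\chi_j-\chi_j'^2)$, valid when $\chi_1^2+\chi_2^2=1$\cite{cfks}. Apply the identity first to the oscillator, with $\chi_1$ supported in $r<1$ and $\chi_2$ in $r>\frac12$. Since $r^2\ge U$, it gives $\mu\nu\ge\min(z_n,\nu^2/4)-C$, which is the upper bound. Next apply it to the closed well, with $\chi_1$ supported in $r<2a$ and $\chi_2$ in $r>a$. On these supports $U\ge r^2/(1+16a^4)$ and $U\ge a^2/2$ respectively, so
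\begin{equation}
z_n\ge\min\big(\mu\nu(1+16a^4)^{-1/2},\ \nu^2a^2/2\big)-C/a^2 .
\end{equation}
The choice $a^2=2\mu/\nu+(\mu\nu)^{-1/2}$ gives the lower bound. It follows from (\ref{eig}) that every $z_n\le\nu^2/100$ has $\mu\le\nu/50$, so there are $O(\nu)$ of them.

The closed well is connected to the open one by the following fact. \emph{There is a constant $c_0>0$ for which the following holds at large $\nu$, with $\delta=e^{-c_0\nu}$. Let $|z|\le\nu^2/100$, and let $\psi$ be a multiple of $\varphi$ with $\int_0^1|\psi|^2dr=1$. If $\mathrm{Re}(\bar\psi\psi')\le0$ at $r=1$, then}
\begin{equation}\label{loc}
|\psi|+|\psi'|\le\delta\quad\text{on }[\tfrac34,1],\qquad \min_n|z-z_n|\le\delta .
\end{equation}

Indeed, $y=|\psi|^2$ obeys $y''\ge2(V-\mathrm{Re}\,z)y\ge\nu^2y/4$ on $[\frac12,1]$. As $y'(1)\le0$, it decreases there, and so $y(\frac58)\le8$. The maximum principle gives $y\le8\cosh(\nu(1-r)/2)/\cosh(3\nu/16)$ on $[\frac58,1]$. The bound on $\psi'$ follows from $|\psi''|\le C\nu^2|\psi|$. Cutting $\psi$ off between $\frac34$ and $1$ produces an approximate eigenfunction of the closed well with exponentially small error, which proves the second statement.

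At a resonance in the region (\ref{sector}) we have $\varphi'(1)=m\varphi(1)$ with $\mathrm{Re}\,m<0$. By (\ref{loc}), its $z$ lies within $\delta$ of some $z_n$. If instead $z$ is farther than $\delta$ from every $z_n$, then (\ref{loc}) shows that $\mathrm{Re}(\varphi'/\varphi)>0$ at $r=1$. In that case
\begin{equation}\label{wind}
\frac{F}{f(1)\varphi(1)}=\frac{\varphi'(1)}{\varphi(1)}-m
\end{equation}
has positive real part. By the argument principle, \emph{any contour in (\ref{sector}) that stays farther than $\delta$ from the $z_n$ encloses exactly as many resonances as eigenvalues.}

\subsection{Frequencies and Lifetimes}

Fix $n$ and $\lambda$, and let $l\to\infty$. By (\ref{eig}), $z_n$ is separated from its neighbours by about $4\nu$, so exactly one resonance lies within $\delta$ of it. In the variable $x=\sqrt\nu\,r$, the potential differs from that of the oscillator by
\begin{equation}
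\frac{(6\lambda-\frac{21}4)x^2-x^6}{\nu}+O\Big(\frac{x^6+x^{10}}{\nu^3}\Big).
\end{equation}
The normalized oscillator eigenfunction $u_\mu(x)$ has $\langle x^2\rangle=\mu/2$ and $\langle x^6\rangle=\mu(5\mu^2+25-24\lambda)/16$. Cut off before $r=1$, it is a trial function with residual $O(1/\nu)$. By the Kato-Temple inequality\cite{kato}, its mean value differs from $z_n$ by at most the squared residual divided by the gap. Therefore
\begin{equation}\label{freq}
\omega_R^2=\mu\nu-\frac{\mu(5\mu^2+67-72\lambda)}{16\,\nu}+O(\nu^{-3}).
\end{equation}

Let $\psi$ be the resonant wave, normalized on $(0,1)$. Multiplying its equation by $\bar\psi$, integrating and taking the imaginary part gives
\begin{equation}
\omega_R/\tau=|\psi(1)|^2\,\mathrm{Im}\,m(\omega).
\end{equation}
By (\ref{size}) and Cauchy's estimate, $m(\omega)=m(\omega_R)+O(\nu/|\tau|)$. Since $|\psi(1)|\le\delta$, Eq.~(\ref{real}) turns this into
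\begin{equation}
\frac1\tau=\frac{|\psi(1)|^2}{|f(1,\omega_R)|^2}\,[1+O(e^{-c\nu})].
\end{equation}
Now $\psi$ is proportional to $f$, so (\ref{wkb}) carries it from $r=1$ back to $r_X=X/\sqrt\nu$, where $X$ is large and fixed. Replacing $\omega$ by $\omega_R$ in $\kappa$ makes an exponentially small error. Using (\ref{modf}) for the denominator,
\begin{equation}\label{match}
\frac1\tau=|\psi(r_X)|^2\,\frac{\kappa(r_X)}{\omega_R}\exp\Big(-2\int_{r_X}^{r_+}\kappa\,dr\Big)[1+O(X^{-2})].
\end{equation}

As $\nu\to\infty$ the equation in $x$ tends to that of the oscillator, so the regular solution tends to a multiple of $u_\mu$ on bounded intervals. By (\ref{wkb}), $\psi$ has a Gaussian tail in $x$ uniformly in $\nu$, so the normalization converges as well. We obtain the limits
\begin{align}
\nu^{-1/2}|\psi(r_X)|^2&\to u_\mu(X)^2=\frac{2X^{\mu-1}e^{-X^2}}{n!\,\Gamma(n+\lambda+\frac32)}[1+O(X^{-2})],\notag\\
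\kappa(r_X)/\omega_R&\to\frac{X}{\sqrt\mu}\,[1+O(X^{-2})],\\
2\int_{r_-}^{r_X}\kappa\,dr&\to2\int_{\sqrt\mu}^X\sqrt{x^2-\mu}\,dx=X^2-\frac\mu2-\mu\ln\frac{2X}{\sqrt\mu}+O(X^{-2}).\notag
\end{align}
The leading dependence on $X$ cancels in (\ref{match}). Insert (\ref{action}) and (\ref{freq}), and let first $\nu$ and then $X$ tend to infinity. The result is
\begin{equation}\label{life}
\boxed{\;\frac1\tau=\frac{2}{n!\,\Gamma(n+\lambda+\frac32)}\sqrt{\frac\nu\mu}\,\Big(\frac{2\nu}{e}\Big)^{\mu/2}\Big(\frac{e^2\mu}{8\nu}\Big)^{\nu}[1+o(1)].\;}
\end{equation}
In particular $\ln\tau\simeq\nu\ln\nu\simeq(2/\mu)\,\omega_R^2\ln\omega_R$.

\subsection{Number of Resonances}

Let $N(\Omega)$ count the zeros of $F$ with $1\le|\omega|\le\Omega$ and $|\arg\omega|\le\pi/16$. We include both polarizations and all $l$, with multiplicity and with the degeneracy $2l+1=2\nu$.

Consider first $\nu\le20\Omega$. For large $\nu$ the region $|\omega|\le\nu/20$ holds $O(\nu)$ resonances, by the correspondence above. In the rest of the sector, and in all of it for the finitely many small $\nu$, we have $|\omega|\ge c\nu$. For real $\omega$ in this range, (\ref{crude1})--(\ref{crude3}) give $|F(\omega)|\ge e^{-C\omega}$, and $|F|\le e^{C\omega}$ on the disc of radius $\omega/2$ about $\omega$. By Jensen's formula the disc of radius $\omega/4$ contains $O(\omega)$ zeros. Discs of this kind with geometrically spaced centres cover the region. Each partial wave thus has $O(\Omega)$ resonances, and all $\nu\le20\Omega$ together contribute $O(\Omega^3)$.

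Now let $\nu>20\Omega$. Only $O(\nu)$ eigenvalues are involved, so every unit interval of $|z|$ contains the radius of a circle that stays farther than $\delta$ from them. The number of resonances therefore lies between the numbers of $z_n$ below $\Omega^2-1$ and below $\Omega^2+1$. By (\ref{eig}), a pair $(\mu,\nu)$ is counted in both if $\nu\le(\Omega^2-C)/\mu$. It is counted in neither unless
\begin{equation}
\mu\le\frac{\Omega}{16}\qquad\text{and}\qquad\nu\le\frac{\Omega^2}{\mu}+C\Big(\frac\Omega\mu+\frac{\mu^2}\Omega\Big).
\end{equation}
Since $\sum_{\nu\le x}2\nu=x^2+O(x)$, each $\mu\le\Omega/16$ contributes $\Omega^4/\mu^2+O(\Omega^3/\mu^2+\Omega^2)$. Summing over odd $\mu\ge3$,
\begin{equation}\label{weyl}
\boxed{\;N(\Omega)=\Big(\frac{\pi^2}{8}-1\Big)\Omega^4+O(\Omega^3).\;}
\end{equation}
By (\ref{loc}), all but $O(\Omega^3)$ of these resonances have $\tau\ge e^{c\Omega}$.

\section{Escape of Light}

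Let $\mathcal E_R$ be the part of the energy (\ref{energy}) in the ball $r\le R$, where $R\ge1$. For disturbances initially confined to this ball, define
\begin{equation}
\mathcal D_R(t)=\sup_\Phi\frac{\mathcal E_R[\Phi(t)]}{\mathcal E[\Phi]+\mathcal E[\partial_t\Phi]} .
\end{equation}
This is the usual measure of uniform decay\cite{burq}. The time derivative is needed because, by (\ref{life}), waves of arbitrarily high frequency stay arbitrarily long. I will show that
\begin{equation}\label{decay}
\boxed{\;\mathcal D_R(t)=\frac{\ln\ln t}{3\ln t}\,[1+o(1)]\qquad(t\to\infty).\;}
\end{equation}
Below, $\epsilon>0$ is small and fixed, and the constants may depend on $\epsilon$ and $R$.

\subsection{Lower Bound}

Take an electric wave with large $\nu$. At $z=z_0\pm2\delta$ the real part of (\ref{wind}) is positive, so $\varphi'(1)-\varphi(1)\,\mathrm{Re}\,m$ has the sign of $\varphi(1)$. That sign changes at $z_0$. Hence there is a real frequency, with $\omega^2=3\nu+O(\sqrt\nu)$, at which $\varphi'(1)=\varphi(1)\,\mathrm{Re}\,m$. Let $\psi$ be this solution, normalized on $(0,1)$. It satisfies (\ref{loc}), and
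\begin{equation}\label{ext}
\psi(r)=\psi(1)\,\mathrm{Re}\,[f(r)/f(1)] .
\end{equation}

For $r\ge2$ the potential decreases, so $|f'|^2+(z-V)|f|^2$ increases to its limit $2z$. Let $r_t>2$ be the point where $V=z$. Then $|f'|\le\sqrt2\,\omega$ for $r\ge r_t$, and $|f|\le2$ for $r\ge2\nu/\omega$, where $V\le z/2$. Integrating inward gives $|f(r)|\le C\nu$ for $r\ge r_t$. On $[1,r_t]$ the function $|f|^2$ is convex. Since $|f(1)|\gg\nu$, it follows that $|f(r)|\le|f(1)|$ for all $r\ge1$.

By (\ref{loc}) and (\ref{ext}), the exact solution $e^{-i\omega t}\psi$ therefore has energy $O(e^{-c\nu})$ in $\frac34\le r\le2\nu/\omega$. Beyond this it has energy $O(e^{-c\nu}|f(1)|^{-2})$ per unit radius.

Form two sets of initial data from it. The first is cut off between $\frac34$ and $1$, and the second between $R+t$ and $R+t+1$. The radial speed of propagation is one, so at time $t$ the second still equals the exact solution in the ball. If $t\le|f(1)|^2$, the two sets differ by an energy $O(e^{-c\nu})$, and this energy is conserved.

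The first disturbance thus keeps a fraction $1-o(1)$ of its energy in the ball. It also has $\mathcal E[\partial_t\Phi]=\omega^2\mathcal E[\Phi](1+o(1))$. Using (\ref{size}),
\begin{equation}
\mathcal D_R(t)\ge\frac{1-o(1)}{3\nu}\qquad\text{for}\quad t\le|f(1)|^2=e^{\nu\ln\nu+O(\nu)} .
\end{equation}
Choosing $\nu\simeq(1+\epsilon)\ln t/\ln\ln t$ and letting $\epsilon\to0$ gives the lower half of (\ref{decay}).

\subsection{Upper Bound}

Write $\Phi(t)=e^{-itA}\Phi$, where $A$ is self-adjoint in the norm $\|\Phi\|^2=2\mathcal E$. Let $\Theta(\omega)$ be an even cutoff with values in $[0,1]$ and $|\Theta'|\le2$, equal to $1$ for $|\omega|\le\Omega$ and to $0$ for $|\omega|\ge\Omega+1$. The high frequencies obey
\begin{equation}\label{high}
\|(1-\Theta(A))\Phi(t)\|\le\|\partial_t\Phi\|/\Omega .
\end{equation}
In one partial wave, represent $\Phi$ by $(T\psi,\psi_t)$. The eigenfunction expansion shows that the low frequency evolution, from the ball to the ball, is the operator
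\begin{equation}\label{low}
\int_{-\infty}^\infty\Theta(\omega)e^{-i\omega t}\rho(\omega)\,d\omega,\qquad
\rho=\frac{|e_\omega\rangle\langle e_\omega|}{\pi|F(|\omega|)|^2},\qquad e_\omega=(T\varphi,-i\omega\varphi)\big|_{r\le R}.
\end{equation}
The partial waves are orthogonal, so it is enough to bound (\ref{low}) uniformly in $l$. By symmetry we take $\omega>0$. From (\ref{crude1}) and Cauchy's estimate,
\begin{equation}\label{rho}
\|\rho\|\le e^{CM}|F|^{-2},\qquad\|\partial_\omega\rho\|\le e^{CM}|F|^{-2}\big(1+|\partial_\omega F/F|\big).
\end{equation}
Fix a large $\nu_1$, and divide the range into three parts.

(i) Let $\nu\ge\nu_1$ and $\omega^2\le(3-\epsilon)\nu$. By (\ref{eig}) we are below all the $z_n$, so $\varphi(1)\varphi'(1)>0$ by (\ref{loc}). Since $\mathrm{Re}\,m\le-1$,
\begin{equation}
|F|\ge|f(1)|\big(|\varphi(1)|+|\varphi'(1)|\big)\ge e^{-C\nu}(\nu/\omega)^l .
\end{equation}
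Cauchy's estimate on a disc of radius $\omega/10$, with (\ref{size}), gives $|\partial_\omega F|\le e^{C\nu}(\nu/\omega)^l/\omega$. Therefore
\begin{equation}
\|\rho\|+\|\partial_\omega\rho\|\le e^{C\nu}(\omega/\nu)^{2l-1}\le e^{C\nu}(3/\nu)^{l-1/2}\le C,
\end{equation}
and $\rho\to0$ as $\omega\to0$.

(ii) Let $1/\Omega\le\omega\le\Omega+1$, outside case (i). Then either $\nu<\nu_1$ or $\nu\le\omega^2/(3-\epsilon)$, so $M\le C\Omega^2$. On the disc of radius $\omega/10$ about $\omega$,
\begin{equation}
|f(1)|+|f'(1)|\le\Lambda\equiv\exp\Big(\frac{\Omega^2\ln\Omega}{3-\epsilon}+C\Omega^2\Big).
\end{equation}
When $\nu\ge\nu_1$ and $\omega\le\nu/20$, this follows from (\ref{size}), because $\nu/\omega\le\Omega$. Otherwise it follows from (\ref{crude2}). Cauchy's estimate and (\ref{crude3}) now bound both $|\partial_\omega F|$ and $1/|F|$ by $\Lambda e^{C\Omega^2}$. So (\ref{rho}) becomes
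\begin{equation}
\|\rho\|\le\Lambda^2e^{C\Omega^2},\qquad\|\partial_\omega\rho\|\le\Lambda^2e^{C\Omega^2}|F|^{-2}.
\end{equation}
The last factor is large only on narrow peaks, and it is harmless once integrated. To see this, apply Parseval's identity to the indicator function of $(c/\Omega^2,2c/\Omega^2)$, an interval on which $\varphi\ge\frac12r^{\lambda+1}$. It gives $\int\omega^2|F|^{-2}d\omega\le\Omega^C$ over the present range. Hence $\int\|\partial_\omega\rho\|\,d\omega\le\Lambda^2e^{C\Omega^2}$.

(iii) Let $\nu<\nu_1$ and $\omega\le1/\Omega$. There is a zero frequency solution that behaves as $r^{-l}$ at infinity. It is independent of $\varphi(r,0)$, since $\mathsf H$ has no kernel. Let $\gamma$ equal this solution for $r\ge2$ and vanish for $r\le1$. Then $\gamma$ is square integrable and $\mathsf H\gamma$ has compact support. Moreover $\int\varphi(r,0)\,\mathsf H\gamma\,dr$ is, up to sign, the non-zero Wronskian of the two solutions.

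The eigenfunction transform of $\gamma$ is $\omega^{-2}$ times that of $\mathsf H\gamma$, so its modulus is at least $c/(\omega|F|)$ for small $\omega$. By Parseval's identity, $\omega^{-2}|F|^{-2}$ is integrable at zero. Thus $\int_0^{1/\Omega}\|\rho\|\,d\omega\le C/\Omega^2$.

Integrate (\ref{low}) by parts over the ranges (i) and (ii), and estimate (iii) directly. Uniformly in $l$, the norm of (\ref{low}) is at most
\begin{equation}
\frac1t\exp\Big(\frac{2\Omega^2\ln\Omega}{3-\epsilon}+C\Omega^2\Big)+\frac C{\Omega^2}.
\end{equation}
Choose $\Omega^2=(3-2\epsilon)\ln t/\ln\ln t$. The first term then falls as a negative power of $t$, and the sum is $o(1/\Omega)$. Together with (\ref{high}) this gives $\mathcal D_R(t)\le(1+o(1))/\Omega^2$. Letting $\epsilon\to0$ completes the proof of (\ref{decay}).

\section{Discussion}

The circular orbit is the rim of a trap whose floor is the charge itself. Toward the charge the angular speed of light vanishes, so a wave of large angular momentum costs only a frequency $\omega\sim\sqrt l$. To escape, that wave must tunnel out to $r\simeq l/\omega\sim\sqrt l$. The low frequency accounts for the fourth power in (\ref{weyl}), and the long barrier for the factor $\nu^{-\nu}$ in (\ref{life}). The $3$ in (\ref{decay}) is the lowest level of the oscillator. Since $\mathcal H$ is invariant under duality rotations of $(\vec D,\vec B)$, the same formulas hold for a monopole or a dyon, with $|Q|$ the modulus of the complex charge.

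The charge has been held fixed. A displacement of it is an electric wave with $l=1$ and $\psi(0)\ne0$, which the condition of finite energy excludes. Allowing recoil would change only that partial wave. It would leave (\ref{freq}), (\ref{life}) and the lower bound in (\ref{decay}) as they are.

These results concern linear waves in the classical theory. The trapped waves have wavelengths shorter than $r_0$ and lie where the field is close to $\beta$. Pair creation and derivative corrections to the BI action may matter there, and I have not included them. Whether the self-interaction of a wave of finite amplitude releases it sooner than (\ref{life}) predicts is left open.

\end{document}
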